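\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{distconj}[subsection]{Bilinear Distance Conjecture}
\newtheorem{furstconj}[subsection]{Discretized Furstenberg Conjecture}
\newtheorem{ringconj}[subsection]{Ring Conjecture}
\newtheorem{mainthm}[subsection]{Main Theorem}
\newtheorem{projthm}[subsection]{Projection Theorem}
\newtheorem{selection}[subsection]{Selection}
\newtheorem{slopes}[subsection]{Slopes}
\newtheorem{closure}[subsection]{Closure}
\newtheorem{expansion}[subsection]{Expansion}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Distances, Furstenberg sets and rings]{A short proof of the Katz--Tao theorem on distance sets, Furstenberg sets and rings}
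\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz and Tao showed that discretized versions of the Falconer distance problem, the Furstenberg set problem and the Erd\H{o}s ring problem are equivalent. We give a short, self-contained proof, which also shows that all three are true. It uses neither the Balog--Szemer\'edi--Gowers theorem nor the Pl\"unnecke--Ruzsa inequalities. Their place is taken by five linear identities and the submodularity of entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Katz and Tao \cite{KT} attached a $\delta$-discretized conjecture to each of three problems in geometric combinatorics. Their main theorem says that the three conjectures are equivalent. We reprove it by deriving all three from one statement about projections, which we prove from first principles. We begin by recalling the conjectures.

\subsection{Notation}

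Throughout, $0<\delta<1$ and $K\ge2$. We write $\B(x,r)$ for an open ball, $|E|$ for Lebesgue measure, and $\#E$ for cardinality. The number of cubes of the grid $\delta\Z^n$ that meet $E$ is $|E|_\delta$.

\begin{definition}
A \emph{$(\delta,\alpha)_n$-set} is a set $E\subset\B(0,K)\subset\R^n$ which is a union of balls of radius at least $\delta/K$ and satisfies
\[
|E\cap\B(x,r)|\le K\delta^n(r/\delta)^\alpha\qquad\text{for all }x\in\R^n,\ r\ge\delta .
\]
\end{definition}

Each conjecture below asserts the existence of absolute constants $c,C>0$. Taking $K=C_\varepsilon\delta^{-O(\varepsilon)}$ gives the formulations in \cite{KT}.

\subsection{The Falconer distance problem}

The first conjecture was designed to show that a compact planar set of dimension $1$ has a distance set of dimension greater than $1/2$, a step towards Falconer's conjecture \cite{Fa}. The obvious discretization is false, and for this reason the points are drawn from three squares in general position.

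\begin{distconj}\label{dist}
Let $Q_0,Q_1,Q_2\subset\B(0,K)$ be squares such that
\begin{equation}\label{wedge}
|(x_1-x_0)\wedge(x_2-x_0)|\ge 1/K\qquad\text{whenever }x_i\in Q_i .
\end{equation}
Let $E_i\subset Q_i$ be $(\delta,1)_2$-sets and let $D$ be a $(\delta,\frac12)_1$-set. Then\footnote{The arXiv version of \cite{KT} prints the exponent as $3-c_1$. That bound is trivial, and the arguments there concern the stronger one stated here.}
\begin{equation}\label{dist-est}
|\{(x_0,x_1,x_2)\in E_0\times E_1\times E_2:\ |x_0-x_1|,|x_0-x_2|\in D\}|\le K^C\delta^{3+c}.
\end{equation}
\end{distconj}

\subsection{Sets of Furstenberg type}

The second conjecture concerns planar sets that contain a half-dimensional subset of a line in every direction. It implies that their dimension exceeds $1$. The sharp bound has since been proved by Ren and Wang \cite{RW}.

\begin{furstconj}\label{furst}
Let $\Omega$ be a $\delta$-separated set of directions. For each $\omega\in\Omega$ let $R_\omega$ be a $(\delta,\frac12)_2$-set lying within $K\delta$ of a line $\ell_\omega$ with direction $\omega$. Let $E$ be a $(\delta,1)_2$-set. Then
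\begin{equation}\label{furst-est}
|\{(x,y)\in E\times E:\ x,y\in R_\omega\text{ for some }\omega\in\Omega\}|\le K^C\delta^{2+c}.
\end{equation}
\end{furstconj}

\subsection{The Erd\H{o}s ring problem}

The third conjecture is a single-scale form of the statement that no Borel subring of $\R$ has dimension $1/2$, which was proved in \cite{EM} and \cite{B03}.

\begin{ringconj}\label{ring}
Let $A$ be a $(\delta,\frac12)_1$-set with $|A|\ge\delta^{1/2}/K$, and with $|a|\ge1/K$ for all $a\in A$. Then
\begin{equation}\label{ring-est}
|A+A|+|AA|\ge K^{-C}\delta^{1/2-c}.
\end{equation}
\end{ringconj}

\subsection{The main result}

\begin{mainthm}\label{main}
Conjectures \ref{dist}, \ref{furst} and \ref{ring} are all true. In particular, they are logically equivalent.
\end{mainthm}

Both assertions are known, and our contribution is the proof. The equivalence is obtained in \cite{KT} from a cycle of three implications. These use the Pl\"unnecke--Ruzsa inequalities, several rounds of the Balog--Szemer\'edi--Gowers theorem, and C\'ordoba's Kakeya estimate. Bourgain \cite{B03} then proved the Ring Conjecture, and Guth, Katz and Zahl \cite{GKZ} found a shorter proof. The problems can also be approached through Bourgain's projection theorem \cite{B10}, as in \cite{Sh}. The simplest proof of that theorem known to us is due to O'Regan, Shmerkin and Wang \cite{OSW}. It too relies on the Pl\"unnecke--Ruzsa and Balog--Szemer\'edi--Gowers theorems. We use none of these results.

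Put $N=\delta^{-1/2}$. A counterexample to any of the conjectures yields about $N^2$ points in the plane and about $N$ slopes, such that for each slope a dense subset of the points has a projection of size about $N$ (Sections \ref{sec-ring}--\ref{sec-dist}). Three facts rule this out. Slopes with small projections are closed under the ring operations. There are at most about $N$ of them. And a fixed polynomial maps any half-dimensional set onto a set of size about $N^{6/5}$ or more.

The main simplification is the first fact, Closure \ref{closure}. It applies directly to a dense subset of a product, so no set with small sumset has to be extracted. Its proof borrows a device from the sums-differences method of Katz and Tao \cite{KT99,KT02}: take two points on a common fibre and express one linear form in two ways. The identities used are von Staudt's constructions of sum and product; for a related appearance of projective geometry see \cite{BB}. M\'ath\'e and O'Regan \cite{MO} have applied submodularity at scale $\delta$ to the ring problem, with a radial projection theorem as input.

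The remaining ingredients are adaptations. The second fact is Kaufman's count \cite{Ka}. The third is a compressed form of the gap argument of \cite{GKZ}, which builds on \cite{Ga}; using a mediant removes its division into cases. Selection \ref{selection} is dependent random choice \cite{FS}. Projective maps are used for the same purpose as ours in \cite{KT,KZ}, and the use of perpendicular bisectors comes from \cite{CST} by way of \cite{KT}.

\section{Basic tools}\label{sec-tools}

All three conjectures are trivial with $c=0$. The left sides of \eqref{dist-est} and \eqref{furst-est} are at most $K^6\delta^3$ and $K^4\delta^2$, and that of \eqref{ring-est} is at least $\delta^{1/2}/K$. If a conjecture is false, choose for each integer $j$ a counterexample with $C=j$ and $c=1/j$. The trivial bound gives $K^{j-6}\le\delta^{-1/j}$. Thus, as $j\to\infty$, we have $\delta\to0$ and $K=\delta^{-o(1)}$, and the trivial bound is attained up to a factor $\delta^{o(1)}$. It suffices to show that no such sequence exists.

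From now on all objects depend on $j$, which is taken to be large, and
\[
N:=\delta^{-1/2}.
\]
We write $X\lessapprox Y$ for $X\le\delta^{-o(1)}Y$, and $X\approx Y$ for $X\lessapprox Y\lessapprox X$. The $o(1)$ terms are uniform in all points, radii and other auxiliary variables. Suppose that $X(\rho)\lessapprox\rho^\gamma Y$ for $\delta\le\rho\le1$, with $\gamma>0$ fixed, and that $Z\gtrapprox Y$. Then $X(\rho)\le Z/3$ for some $\rho\approx1$. We call this \emph{taking $\rho\approx1$ small}.

\begin{definition}
A finite set $X\subset\R^n$, with repeated points allowed, is \emph{$\alpha$-sparse} if its points have norm $\lessapprox1$ and $\#(X\cap\B(x,r))\lessapprox(r/\delta)^\alpha$ for all $x\in\R^n$ and $r\ge\delta$.
\end{definition}

Such a set has $\lessapprox N^{2\alpha}$ points. It remains $\alpha$-sparse if we pass to a subset, move its points by $\lessapprox\delta$, or apply a map $\Phi$ with $|\Phi(x)|\lessapprox1$ and $|\Phi(x)-\Phi(y)|\gtrapprox|x-y|$.

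Given a $(\delta,\alpha)_n$-set $E$, let $E^*$ consist of one point of $E$ from each grid cube that meets $E$. The balls $\B(x,\delta)$ with $x\in E^*$ have bounded overlap, and each meets $E$ in measure $\approx\delta^n$. So $E^*$ is $\alpha$-sparse. For the same reason $|F|_\delta\approx|F|/\delta$ when $F\subset\R$ is a union of intervals of length $\gtrapprox\delta$.

Let $\pi_t(z_1,z_2):=z_1+tz_2$. We shall deduce the three conjectures from the following case of Bourgain's theorem \cite{B10}, which we prove in Section \ref{sec-proj}.

\begin{projthm}\label{proj}
Let $P\subset\R^2$ be $1$-sparse and let $T\subset\R$ be $\frac12$-sparse. For each $t\in T$ let $P_t\subset P$ satisfy $|\pi_t(P_t)|_\delta\lessapprox N$. Then it is impossible that $\sum_{t\in T}\#P_t\gtrapprox N^3$.
\end{projthm}

Our first tool lets us use several of the sets $P_t$ at once.

\begin{selection}\label{selection}
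Let $P$ be finite, let $\#T\approx N$, and let $P_t\subset P$ for $t\in T$. Suppose that $\sum_t\#P_t\approx\#T\,\#P$. Then there is $T'\subset T$ with $\#T'\approx N$ such that
\[
\#(P_{t_1}\cap\dots\cap P_{t_{14}})\approx\#P\qquad\text{for all }t_1,\dots,t_{14}\in T'.
\]
\end{selection}

\begin{proof}
Let $\lambda\approx1$ be the average of $\#P_t/\#P$, and let the integer $k$ tend to infinity so slowly that $\lambda^k\approx1$. Pick $k$ points of $P$ uniformly and independently, and let $T'$ be the set of $t$ for which $P_t$ contains them all. By convexity, the expectation of $\#T'$ is at least $\lambda^k\#T\approx N$.

Call a $14$-tuple bad if the corresponding intersection has density less than $\delta^{8/k}$ in $P$. The expected number of bad tuples from $T'$ is at most $(\#T)^{14}\delta^8\lessapprox\delta$. So for some choice of the points, deleting one entry of each bad tuple leaves $\approx N$ elements of $T'$. This suffices because $\delta^{8/k}\approx1$.
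\end{proof}

The second tool bounds the number of slopes with many collisions.

\begin{slopes}\label{slopes}
Let $P\subset\R^2$ be $1$-sparse, and let $\Xi$ be a $\delta$-separated set of numbers $\xi$ with $|\xi|\lessapprox1$. Suppose that for each $\xi\in\Xi$ there are $\gtrapprox N^3$ pairs $z,z'\in P$ with $|\pi_\xi(z-z')|\le\delta$. Then $\#\Xi\lessapprox N$.
\end{slopes}

\begin{proof}
Write $z-z'=(p,q)$ and $r=\delta+|z-z'|$. If $|p+\xi q|\le\delta$ for some $\xi\in\Xi$, then $r\lessapprox\delta+|q|$. Hence the pair is counted for $\lessapprox\min(1/\delta,1/|q|)\lessapprox1/r$ values of $\xi$. For each dyadic size of $r$ there are $\lessapprox N^2r/\delta$ pairs. Summing gives $N^3\#\Xi\lessapprox N^2/\delta=N^4$.
\end{proof}

\section{Arithmetic of slopes}\label{sec-arith}

For real random variables $\alpha_1,\dots,\alpha_k$ with finitely many values, put
\[
h(\alpha_1,\dots,\alpha_k):=\frac{H(\lfloor\alpha_1/\delta\rfloor,\dots,\lfloor\alpha_k/\delta\rfloor)}{\log N},
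\]
where $H$ is Shannon entropy. Call $\alpha$ \emph{thin} if $h(\alpha)\le1+o(1)$. By a \emph{combination} we mean a linear combination of boundedly many variables, with coefficients of size $\lessapprox1$. Adjoining to a list a combination of its members raises $h$ by only $o(1)$, since the grid interval of the new variable is determined up to $\lessapprox1$ choices.

\begin{closure}\label{closure}
Suppose that $h(u,v)\ge2-o(1)$ and that $u$, $v$, $u+v$ are thin. Let $|a|,|b|\lessapprox1$. If $u+av$ and $u+bv$ are thin, then so are $u+(a-b)v$ and $u+abv$.
\end{closure}

\begin{proof}
Rounding $v$ down to $\delta\Z$ changes each of these entropies by $o(1)$, so we may assume that $v\in\delta\Z$. Let $w$ be a copy of $u$ that is conditionally independent of $u$ given $v$. Then $(w,v)$ has the same law as $(u,v)$, and
\[
h(u,v,w)=2h(u,v)-h(v)\ge3-o(1).
\]

Suppose that $\nu$ is a combination of thin variables $\alpha,\beta$, and also of thin variables $\alpha',\beta'$. Suppose further that $u,v,w$ are combinations of $\alpha,\beta,\alpha',\beta'$. Then $\nu$ is thin, because submodularity gives
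\[
h(\nu)\le h(\nu,\alpha,\beta)+h(\nu,\alpha',\beta')-h(\nu,\alpha,\beta,\alpha',\beta')\le2+2-3+o(1).
\]
Apply this rule to the following five lines in turn.
\begin{alignat*}{2}
u-w&=[u]-[w]&&=[u+v]-[w+v],\\
u-w+(a-b)v&=[u-w]+(a-b)[v]&&=[u+av]-[w+bv],\\
u+(a-b)v&=[u]+(a-b)[v]&&=[u-w+(a-b)v]+[w],\\
u-aw&=[u]-a[w]&&=[u+av]-a[w+v],\\
u+abv&=[u]+ab[v]&&=[u-aw]+a[w+bv].
\end{alignat*}
Each bracketed variable is thin by hypothesis, by the symmetry between $u$ and $w$, or by an earlier line. In each line $u,v,w$ are combinations of the four bracketed variables, and no division is needed to recover them. The third and fifth lines give the result.
\end{proof}

The next lemma is where we use the order of $\R$. Define the polynomial
\[
F(s_1,\dots,s_{11}):=s_1+(s_2-s_3+s_4-s_5)s_6-(s_7-s_8+s_9-s_{10})s_{11}.
\]

\begin{expansion}\label{expansion}
If $S\subset\R$ is $\frac12$-sparse and $\#S\approx N$, then $|F(S^{11})|_\delta\gtrapprox N^{6/5}$.
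\end{expansion}

\begin{proof}
A uniformly random element of $S$ lies in a given interval of length $r\gtrapprox\delta$ with probability $\lessapprox r^{1/2}$. In particular $\diam S\approx1$. Let $X$ and $Y$ be independent, each the difference of two independent random elements of $S$. They obey the same bound on intervals. Put
\[
\rho:=\delta^{1/5},\qquad\eta:=\delta/\rho^2=\delta^{3/5},\qquad G:=\{p/q:\ p,q\in S-S,\ q\ge\rho\}.
\]
The finite set $G$ contains $0$ and $1$, and it contains $X/Y$ whenever $|Y|\ge\rho$. By averaging, there is $\xi\in[0,1]$ such that
\begin{equation}\label{avg}
\Prob(|Y|\ge\rho,\ |X/Y-\xi|\le2\eta)\le4\eta .
\end{equation}
Let $p/q\le\xi\le p'/q'$ be the nearest elements of $G$ on either side, written as in the definition of $G$, and let $g\ge0$ be their difference. Put $e=p+p'$ and $d=q+q'$, so that $0\le e\le d$ and $\rho\le d\lessapprox1$. The mediant $e/d$ lies between $p/q$ and $p'/q'$, at distances $gq'/d$ and $gq/d$ from them. So its distance from $G$ is at least $g\rho/d$.

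Suppose that $|dX-eY|\le\delta$ and $|Y|\ge\rho$. Since $X/Y\in G$,
\[
\frac{g\rho}{d}\le\Big|\frac XY-\frac ed\Big|\le\frac{\delta}{d\rho}\le\eta .
\]
This forces $g\le\delta/\rho^2=\eta$, and hence $|X/Y-\xi|\le2\eta$. By \eqref{avg}, this case has probability at most $4\eta$. On the other hand, conditioning on $Y$ gives
\[
\Prob(|dX-eY|\le\delta,\ |Y|<\rho)\lessapprox\rho^{1/2}(\delta/d)^{1/2}=\eta d^{-1/2}.
\]
Thus $\Prob(|dX-eY|\le\delta)\lessapprox\eta d^{-1/2}$. By Cauchy--Schwarz, the set $W=\{ds-es':s,s'\in S\}$ satisfies $|W|_\delta\gtrapprox d^{1/2}/\eta$.

The diameter of $W$ is at most $\Delta:=2d\diam S\approx d$. A maximal $2\Delta$-separated subset of $S$ has $\gtrapprox d^{-1/2}$ points. The translates of $W$ by these points are at distance at least $\Delta>\delta$ from one another, and they lie in $F(S^{11})$. Therefore $|F(S^{11})|_\delta\gtrapprox1/\eta=N^{6/5}$.
\end{proof}

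\section{Proof of the Projection Theorem \ref{proj}}\label{sec-proj}

Suppose that $\sum_t\#P_t\gtrapprox N^3$. Then $\#T\approx N$ and $\#P\approx N^2$, and Selection \ref{selection} provides a set $T'$.

We first move three slopes to $0$, $1$ and $\infty$. Taking $\rho\approx1$ small, we may assume that no ball of radius $\rho$ contains more than a third of $T'$. Fix $t_\infty\in T'$, let $T''=T'\setminus\B(t_\infty,\rho)$, and fix $t_0,t_1\in T''$ with $|t_0-t_1|\ge\rho$. For $t\in T''$ and $z\in\R^2$ put
\begin{gather*}
g(t):=\frac1{t-t_\infty},\qquad\gamma:=g(t_1)-g(t_0),\qquad s(t):=\frac{g(t)-g(t_0)}{\gamma},\\
L(z):=\big(g(t_0)\pi_{t_0}(z),\ \gamma\,\pi_{t_\infty}(z)\big).
\end{gather*}
We have $|g(t)|\approx|\gamma|\approx1$ and $|s(t)-s(t')|\approx|t-t'|$. So $S:=s(T'')$ is $\frac12$-sparse, with $\approx N$ elements. The linear map $L$ has entries of size $\lessapprox1$ and determinant $-\gamma$, so $L(P)$ is $1$-sparse. Since $g(t)\pi_t(z)=z_2+g(t)\pi_{t_\infty}(z)$, we have
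\begin{equation}\label{change}
\pi_{s(t)}(L(z))=g(t)\pi_t(z),\qquad s(t_0)=0,\qquad s(t_1)=1 .
\end{equation}

Now take any $\xi=F(s_1,\dots,s_{11})$ with $s_i\in S$. Let $P'$ be the intersection of the sets $P_t$, where $t$ runs over $t_0,t_1,t_\infty$ and the preimages of the $s_i$. Then $\#P'\approx N^2$ by the choice of $T'$. Let $(u,v)$ be a uniformly random point of $L(P')$. Each grid square contains $\lessapprox1$ points of $L(P')$, so $h(u,v)\ge2-o(1)$. By \eqref{change} and the definition of $L$, each of
\[
u,\quad v,\quad u+v,\quad u+s_1v,\quad\dots,\quad u+s_{11}v
\]
takes its values in $\lessapprox N$ grid intervals, and so is thin.

The number $\xi$ is built from $0,s_1,\dots,s_{11}$ by a fixed number of subtractions and multiplications. By Closure \ref{closure}, $u+\xi v$ is thin, uniformly in $\xi$. Let $p_i$ be the probability that it lies in the $i$th grid interval. Jensen's inequality gives
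\[
\sum_ip_i^2\ge\exp\Big(\sum_ip_i\log p_i\Big)=N^{-h(u+\xi v)}\gtrapprox N^{-1}.
\]
Hence there are $\gtrapprox N^3$ pairs $z,z'\in L(P)$ with $|\pi_\xi(z-z')|\le\delta$.

This holds for every $\xi\in F(S^{11})$. Applying Slopes \ref{slopes} to a maximal $\delta$-separated subset, we get $|F(S^{11})|_\delta\lessapprox N$. This contradicts Expansion \ref{expansion}. \qed

\section{The Projection Theorem implies the Ring Conjecture \ref{ring}}\label{sec-ring}

If the conjecture fails, then Section \ref{sec-tools} gives sets $A$ with $|A+A|_\delta\lessapprox N$ and $|AA|_\delta\lessapprox N$. The set $X=A^*$ is $\frac12$-sparse and has $\approx N$ points, all of size $\approx1$. By Cauchy--Schwarz there are $\gtrapprox N^3$ quadruples in $X$ with $|ab-a'b'|\le\delta$. Fix a value of $a'$ that occurs in $\gtrapprox N^2$ of them. Put $P=X\times X$, $T=X/a'$, and
\[
P_t:=X\times\{b\in X:\ |tb-b'|\le\delta/|a'|\text{ for some }b'\in X\}.
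\]
Then $P$ is $1$-sparse and $T$ is $\frac12$-sparse. Each pair $(t,b)$ admits $\lessapprox1$ values of $b'$, so $\sum_t\#P_t\gtrapprox N^3$. Also $\pi_t(P_t)$ lies within $\lessapprox\delta$ of $A+A$, so $|\pi_t(P_t)|_\delta\lessapprox N$. This contradicts Theorem \ref{proj}. \qed

\section{The Projection Theorem implies the Discretized Furstenberg Conjecture \ref{furst}}\label{sec-furst}

The idea is to find a line that carries about $N$ well-connected points and to send it to infinity. The pencils of lines through these points then become families of parallel lines.

Let $X=E^*$, and let $X_\omega$ consist of the points of $X$ within $2\delta$ of $R_\omega$. Then $X$ is $1$-sparse, while $X_\omega$ is $\frac12$-sparse and lies within $\lessapprox\delta$ of $\ell_\omega$. Write $x\sim y$ if $x$ and $y$ belong to a common $X_\omega$. If the conjecture fails, there are $\gtrapprox\delta^2/\delta^4=N^4$ related pairs.

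Let $n(x)$ be the number of $y\sim x$, and let $m(x)$ be the number of $\omega$ with $x\in X_\omega$. Since $\#\Omega\lessapprox N^2$ and $\#X_\omega\lessapprox N$, we have
\[
n(x)\lessapprox N^2,\qquad n(x)\lessapprox Nm(x),\qquad\sum_xm(x)\lessapprox N^3 .
\]
Call $x$ a \emph{pin} if $n(x)\ge\rho N^2$ and $m(x)\le N/\rho$. The other points contribute $\lessapprox\rho N^4$ to $\sum_xn(x)$. Taking $\rho\approx1$ small, we find $\gtrapprox N^2$ pins, each with $m(x)\approx N$. So some $X_{\omega_0}$ contains a set $X_0$ of $\approx N$ pins. There are $\gtrapprox N^3$ related pairs $(x,y)\in X_0\times X$. Make a rigid motion that takes $\ell_{\omega_0}$ to the horizontal axis and keeps $X$ within $\lessapprox1$ of the origin.

We next discard the points $y$ near the axis. Let $\theta_\omega$ be $\delta$ plus the angle between $\ell_\omega$ and the axis, and let $\delta\le\sigma\le1$. The points of $X_\omega$ with $|y_2|\le\sigma$ lie in a ball of radius $\lessapprox\min(1,\sigma/\theta_\omega)$. So their number is
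\[
\lessapprox N\min(1,\sigma/\theta_\omega)^{1/2}\le N(\sigma/\theta_\omega)^{1/4}.
\]
Using the first of these bounds with $\sigma\approx\delta$ gives $\#(X_\omega\cap X_0)\lessapprox\theta_\omega^{-1/2}$. Since $\Omega$ is $\delta$-separated, the number of related pairs in $X_0\times X$ with $|y_2|\le\sigma$ is therefore
\[
\lessapprox\sigma^{1/4}N\sum_{\omega\in\Omega}\theta_\omega^{-3/4}\lessapprox\sigma^{1/4}N^3 .
\]
Take $\sigma\approx1$ small and put $Y=\{y\in X:|y_2|>\sigma\}$. There remain $\gtrapprox N^3$ related pairs in $X_0\times Y$.

Define
\[
\Phi(y):=\Big(\frac{y_1}{y_2},-\frac1{y_2}\Big),\qquad\text{so that}\qquad\pi_t(\Phi(y))=\frac{y_1-t}{y_2}.
\]
Since $|y_2|\approx1$ on $Y$, the map $\Phi$ distorts distances in $Y$ by a factor $\approx1$, and $P=\Phi(Y)$ is $1$-sparse. The set $T$ of abscissae of the points of $X_0$ is $\frac12$-sparse. For $x\in X_0$ with abscissa $t$, let $P_t=\{\Phi(y):y\in Y,\ y\sim x\}$. Then $\sum_t\#P_t\gtrapprox N^3$.

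If $y,y'\in Y$ lie in the same $X_\omega$ as $x$, then $(t,0)$, $y$ and $y'$ are all within $\lessapprox\delta$ of $\ell_\omega$. Hence
\[
|\pi_t(\Phi(y))-\pi_t(\Phi(y'))|=\frac{|(y-(t,0))\wedge(y'-(t,0))|}{|y_2y_2'|}\lessapprox\delta .
\]
Thus $|\pi_t(P_t)|_\delta\lessapprox m(x)\lessapprox N$, which contradicts Theorem \ref{proj}. \qed

\section{The Projection Theorem implies the Bilinear Distance Conjecture \ref{dist}}\label{sec-dist}

We follow the same plan, with a perpendicular bisector as the line. Squared distances to the points of a line become linear projections after a change of variables.

Write $x\sim y$ if $\big||x-y|-d\big|\le4\delta$ for some $d\in D^*$. If the conjecture fails, there are $\gtrapprox\delta^3/\delta^6=N^6$ triples $(y,x,p)\in E_0^*\times E_1^*\times E_2^*$ with $y\sim x$ and $y\sim p$. Fix a point $p$ that occurs in $\gtrapprox N^4$ of them, and put $Y=\{y\in E_0^*:y\sim p\}$. Discarding the points of $E_1^*$ that are related to few points of $Y$ leaves a set $X$ of $\approx N^2$ points, each related to $\approx N^2$ points of $Y$.

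For $x\in X$ and $d\in D^*$, let
\[
Y_{x,d}:=\{y\in Y:\ \big||x-y|-d\big|\le4\delta\}.
\]
We claim that this set is $\frac12$-sparse. If $y,y'\in Q_0$ have midpoint $m$, then $m\in Q_0$ and
\[
|y-q|^2-|y'-q|^2=2(y-y')\cdot(m-q)\qquad\text{for all }q\in\R^2 .
\]
Taking $q=x$ and $q=p$ and using \eqref{wedge}, we obtain
\[
|y-y'|\lessapprox\big||y-x|-|y'-x|\big|+\big||y-p|-|y'-p|\big|.
\]
As $y$ ranges over the part of $Y_{x,d}$ in a ball of radius $r\ge\delta$, the distance $|y-p|$ stays within $4\delta$ of a set of $\lessapprox(r/\delta)^{1/2}$ elements of $D^*$. By the last inequality, each of these accounts for $\lessapprox1$ points $y$. This proves the claim.

We now find the line. For each $x\in X$, Cauchy--Schwarz gives $\gtrapprox N^3$ triples $(d,y,y')$ with $y,y'\in Y_{x,d}$. By the claim, $\lessapprox\rho^{1/2}N^3$ of them have $|y-y'|\le\rho$. Take $\rho\approx1$ small and discard these. Each pair $(x,y)$ admits $\lessapprox1$ values of $d$, so summing over $x$ leaves $\gtrapprox N^5$ triples $(x,y,y')$. As $\#Y\lessapprox N^2$, there are $q,q'\in Y$ with $|q-q'|\approx1$ and a set $X_0\subset X$ of $\gtrapprox N$ points such that
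\[
x\sim q\quad\text{and}\quad\big||x-q|-|x-q'|\big|\le8\delta\qquad\text{for all }x\in X_0 .
\]

Choose coordinates in which $q=(0,a)$ and $q'=(0,-a)$. For $x=(t,t')\in X_0$ we have $4at'=|x-q'|^2-|x-q|^2$, so $|t'|\lessapprox\delta$. The origin lies in $Q_0$ and $x$ lies in $Q_1$, so \eqref{wedge} gives $|t|\approx1$. Let $T$ be the set of these abscissae $t$. If $t$ is confined to an interval of length $r\ge\delta$, there are $\lessapprox(r/\delta)^{1/2}$ possibilities for an element $d\in D^*$ within $4\delta$ of $|x-q|$. Since $|t^2+a^2-d^2|\lessapprox\delta$, each of them determines $|t|$ to within $\lessapprox\delta$, and leaves $\lessapprox1$ choices of $x$. Thus $T$ is $\frac12$-sparse.

Again we discard the points near the axis. Let $x\in X_0$ and $\delta\le\sigma\le1$. A point $y\in Y_{x,d}$ with $|y_2|\le\sigma$ lies within $\lessapprox\sigma$ of one of the points $(t\pm d,0)$. By the claim there are $\lessapprox\sigma^{1/2}N$ such points for each $d$, and so $\lessapprox\sigma^{1/2}N^2$ in all. Take $\sigma\approx1$ small. After a reflection if necessary, there are $\gtrapprox N^3$ related pairs in $X_0\times Y'$, where $Y'=\{y\in Y:y_2>\sigma\}$.

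Define
\[
\Phi(y):=(|y|^2,-2y_1),\qquad\text{so that}\qquad\pi_t(\Phi(y))=|y-(t,0)|^2-t^2 .
\]
Since $y_2\approx1$ on $Y'$, the map $\Phi$ distorts distances in $Y'$ by a factor $\approx1$, and $P=\Phi(Y')$ is $1$-sparse. For $x\in X_0$ with abscissa $t$, let $P_t=\{\Phi(y):y\in Y',\ y\sim x\}$. Then $\sum_t\#P_t\gtrapprox N^3$. The set $\pi_t(P_t)$ lies within $\lessapprox\delta$ of $\{d^2-t^2:d\in D^*\}$, so $|\pi_t(P_t)|_\delta\lessapprox N$. This contradicts Theorem \ref{proj}, and the Main Theorem \ref{main} is proved. \qed

\end{document}
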